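\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{frob}{Frobenius formula}
\newtheorem*{cauchy}{Cauchy determinant}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\Q{\mathsf{Q}}
\newcommand\nbi[3]{{\binom{#1}{#2}}_{#3}}
\newcommand\npbi[3]{{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}_{#3}}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of Lassalle's formula\\
for the characters of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove Lassalle's formula, which writes the normalized characters of the symmetric group in terms of contents, by computing one determinant in two ways.
\end{abstract}

\section{Introduction}

On a permutation with prescribed nontrivial cycles, the suitably normalized irreducible character $\chi^\la$ of the symmetric group is a polynomial in $|\la|$ and in the power sums of the contents of $\la$. This was shown by Kerov and Olshanski~\cite{KO} and by Corteel, Goupil and Schaeffer~\cite{Co}. The polynomial itself was found by Lassalle~\cite[Theorem 6]{La}. Our aim is to give a short and self-contained proof of his formula.

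The closest earlier work is by Rattan and \'Sniady~\cite[Theorem 5]{RS}. They extended to several cycles the residue formula of Frobenius~\cite{Fr}, and Hough~\cite{Ho} later gave a version with contour integrals. As we shall see, Lassalle's formula is the term by term expansion of this residue.

The proofs in \cite{Ho,La,RS} share one plan. A cycle is removed by the Murnaghan rule. The resulting change in the dimension is computed from the product formula for $\dim\la$, and the change in a certain rational function is computed separately. The two are then matched with the terms of a sum of residues, or of a Lagrange interpolation.

These computations can all be omitted. We border a Vandermonde determinant with one row and one column for each cycle. Expanding it along a column gives the Murnaghan rule directly (Section 3). Column operations make it block triangular, and this gives the residue formula (Section 4). The value of $\dim\la$ is never needed, nor are virtual characters or shifted symmetric functions.

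Lassalle's formula is written with auxiliary functions $c^\la_i(q)$, whose explicit expression he takes from~\cite{La3}, which in turn relies on~\cite{La2}. We prove this expression directly in Section 5, and obtain the formula in Section 6. The only fact about characters that we assume is Frobenius' description of them as coefficients of a polynomial.

\section{Notations}

We follow~\cite{La} as far as possible. Background may be found in~\cite[Chapter I]{Ma}.

\subsection{Characters}

Throughout, $\la$ is a partition of $n\ge1$ with $l$ positive parts, and $\beta=(\beta_1,\ldots,\beta_l)$ is given by $\beta_i=\la_i+l-i$. We fix a sequence of positive integers $\rho=(\rho_1,\ldots,\rho_r)$ with sum $|\rho|\le n$, and put $\mu=(\rho,1^{n-|\rho|})$. The $\rho_k$ may be in any order and may equal $1$. The character $\chi^\la$ takes the value $\chi^\la_\mu$ on permutations of cycle-type $\mu$, and $\hat\chi^\la_\mu=\chi^\la_\mu/\dim\la$.

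We write $(x)_m=x(x-1)\cdots(x-m+1)=\sum_i s(m,i)\,x^i$. This defines the Stirling numbers $s(m,i)$ for every integer $i$.

In the variables $t_1,\ldots,t_l$ let $\Delta=\det[t_i^{\,l-j}]$, $p_q=\sum_i t_i^q$ and $p_\rho=\prod_k p_{\rho_k}$. We start from the following result of~\cite{Fr}, see~\cite[Section I.7]{Ma}.

\begin{frob}
The value $\chi^\la_\mu$ is the coefficient of $t^\beta=\prod_i t_i^{\beta_i}$ in $\Delta\,p_\mu$.
\end{frob}

For a polynomial $f(t_1,\ldots,t_l)$, let $f^*(x_1,\ldots,x_l)$ be obtained by changing each monomial $\prod_i t_i^{m_i}$ into $\prod_i (x_i)_{m_i}$. Thus $\Delta^*(x)=\det[(x_i)_{l-j}]$. Since $(x_i)_{q+m}=(x_i)_q\,(x_i-q)_m$, we have
\begin{equation}\label{mur}
(p_q f)^*(x)=\sum_{i=1}^l (x_i)_q\, f^*(x_1,\ldots,x_i-q,\ldots,x_l).
\end{equation}
This will serve as the Murnaghan rule.

If $f$ is homogeneous of degree $|\beta|-d$ with $d\ge0$, the multinomial theorem shows that the coefficient of $t^\beta$ in $f\,p_1^d$ is $d!\,f^*(\beta)/\prod_i\beta_i!$. We apply this to $f=\Delta$, which gives $\dim\la\neq0$, and to $f=\Delta p_\rho$, which gives $\chi^\la_\mu$. Dividing, we get the standard expression (compare~\cite{OO})
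\begin{equation}\label{char}
(n)_{|\rho|}\,\hat\chi^\la_\mu=\frac{(\Delta p_\rho)^*(\beta)}{\Delta^*(\beta)}.
\end{equation}

\subsection{Contents}

Let $A_\la$ be the multiset of the $n$ contents $j-i$, where $1\le i\le l$ and $1\le j\le\la_i$. We put $p_d(\la)=\sum_{\gamma\in A_\la}\gamma^d$, and $p_\nu(\la)=\prod_i p_{\nu_i}(\la)$ for a partition $\nu$. As in~\cite[Section 4.4]{La}, the functions $c^\la_i(q)$ are defined by
\begin{equation}\label{defc}
\prod_{\gamma\in A_\la}\frac{(y-\gamma)(y-\gamma-q-1)}{(y-\gamma-1)(y-\gamma-q)}
=-q\sum_{i\ge0}c^\la_i(q)\,y^{-i}.
\end{equation}

\subsection{Residues}

Rational functions of $y_1,\ldots,y_r$ are regarded as elements of the field of iterated Laurent series $\Q((y_1^{-1}))\cdots((y_r^{-1}))$. So for $a\in\Q$ and $i<j$, both $1/(y_j-a)$ and $1/(y_j-y_i-a)$ are expanded in descending powers of $y_j$. We denote by $\Res$ the coefficient of $y_1^{-1}\cdots y_r^{-1}$.

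We call a series \emph{regular} if it contains no negative power of $y_1$. Regular series form the ring $\Q[y_1]((y_2^{-1}))\cdots((y_r^{-1}))$, on which setting $y_1=a$ is a ring homomorphism. Since $1/(y_1-a)=\sum_{m\ge0}a^my_1^{-m-1}$, any regular series $g$ satisfies
\begin{equation}\label{eval}
[y_1^{-1}]\,g=0,\qquad [y_1^{-1}]\,\frac{g}{y_1-a}=g\big|_{y_1=a}.
\end{equation}

\section{Laplace expansion}

For $1\le k\le r$ put $u_k=y_k+l-1$ and $v_k=u_k-\rho_k$. To any $\xi$ we attach the row
\[R(\xi)=\Big((\xi)_{l-1},\ldots,(\xi)_1,\,1,\ \frac1{\xi-u_1},\ldots,\frac1{\xi-u_r}\Big).\]
Let $D_\rho(x)$ be the determinant of order $l+r$ whose rows are
\[R(x_1),\ldots,R(x_l),\ R(v_1),\ldots,R(v_r).\]

\begin{theorem}\label{laplace}
For any $x\in\Q^l$ we have
\[(\Delta p_\rho)^*(x)=\Res\Big(D_\rho(x)\prod_{k=1}^r(u_k)_{\rho_k}\Big).\]
\end{theorem}
\begin{proof}
For $r=0$ both sides are $\Delta^*(x)$. For $r\ge1$ put $\rho'=(\rho_2,\ldots,\rho_r)$, and form $D_{\rho'}$ with the variables $y_2,\ldots,y_r$.

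We expand $D_\rho(x)$ along column $l+1$. The entry $1/(v_1-u_1)$ is the constant $-1/\rho_1$, so the only entries of the matrix which are not regular are the $l$ entries $1/(x_i-u_1)$ of this column. The cofactor of $1/(x_i-u_1)$ is read off by exchanging rows $i$ and $l+1$. It is $-D_{\rho'}(x)$ with $v_1$ in place of $x_i$. Hence
\[D_\rho(x)=\sum_{i=1}^l\frac{D_{\rho'}(x_1,\ldots,u_1-\rho_1,\ldots,x_l)}{u_1-x_i}
+\text{a regular series},\]
and the numerators are regular. By \eqref{eval},
\[[y_1^{-1}]\ (u_1)_{\rho_1}D_\rho(x)=
\sum_{i=1}^l(x_i)_{\rho_1}\,D_{\rho'}(x_1,\ldots,x_i-\rho_1,\ldots,x_l).\]
We multiply by $\prod_{k\ge2}(u_k)_{\rho_k}$ and take the coefficient of $y_2^{-1}\cdots y_r^{-1}$. By induction on $r$ we obtain the right-hand side of \eqref{mur}, with $q=\rho_1$ and $f=\Delta p_{\rho'}$.
\end{proof}

\section{Column reduction}

The second computation of $D_\rho$ ends with a classical evaluation.

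\begin{cauchy}
For indeterminates $u_1,\ldots,u_r,v_1,\ldots,v_r$ we have
\[\det\Big[\frac1{v_i-u_j}\Big]=\frac{\prod_{i<j}(v_i-v_j)(u_j-u_i)}{\prod_{i,j}(v_i-u_j)}.\]
\end{cauchy}

Indeed the determinant times the denominator is a polynomial of degree $r(r-1)$, alternating in $u$ and in $v$. It is thus a constant multiple of the numerator, and setting $v=u$ shows that the constant is $1$.

With the values of $u_k,v_k$ chosen in Section 3, this reads
\begin{equation}\label{K}
\det\Big[\frac1{v_i-u_j}\Big]=\prod_{k=1}^r\frac{-1}{\rho_k}\,\prod_{i<j}K_{ij},
\qquad K_{ij}=1+\frac{\rho_i\rho_j}{(y_j-y_i+\rho_i)(y_j-y_i-\rho_j)}.
\end{equation}

\begin{theorem}\label{residue}
We have
\[(n)_{|\rho|}\,\hat\chi^\la_\mu=\Res\Bigg(\prod_{1\le i<j\le r}K_{ij}\
\prod_{k=1}^r\Big((y_k-1)_{\rho_k}\sum_{i\ge0}c^\la_i(\rho_k)\,y_k^{-i}\Big)\Bigg).\]
\end{theorem}
\begin{remark}
Up to notation and a translation of the variables, this is the formula of Rattan and \'Sniady~\cite[Theorem 5]{RS}. The case $r=1$ goes back to~\cite{Fr}.
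\end{remark}
\begin{proof}
Let $P(\xi)=\prod_{i=1}^l(\xi-\beta_i)$. The difference
\[\frac{P(\xi)}{P(u_k)}\,\frac1{\xi-u_k}-\frac1{\xi-u_k}\]
is a polynomial of degree $l-1$ in $\xi$, hence a linear combination of the first $l$ entries of $R(\xi)$. So column operations replace $1/(\xi-u_k)$ by $P(\xi)/\big(P(u_k)(\xi-u_k)\big)$ in every row. The new entries vanish at $\xi=\beta_1,\ldots,\beta_l$. For $x=\beta$ the matrix is now block triangular, and
\begin{equation}\label{block}
D_\rho(\beta)=\Delta^*(\beta)\,\det\Big[\frac1{v_i-u_j}\Big]\,\prod_{k=1}^r\frac{P(v_k)}{P(u_k)}.
\end{equation}

We next write $P$ in terms of contents. With $u=y+l-1$, telescoping along each row of $\la$ gives
\[\prod_{\gamma\in A_\la}\frac{y-\gamma-1}{y-\gamma}
=\prod_{i=1}^l\frac{y-1+i-\la_i}{y-1+i}=\frac{P(u)}{(u)_l}.\]
The left-hand side of \eqref{defc} is the value of this product at $y-q$ divided by its value at $y$. Since $(u)_q\,(u-q)_l=(u)_l\,(y-1)_q$, we get
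\begin{equation}\label{cont}
-\frac1q\,(u)_q\,\frac{P(u-q)}{P(u)}=(y-1)_q\sum_{i\ge0}c^\la_i(q)\,y^{-i}.
\end{equation}
Now we insert \eqref{block} in Theorem~\ref{laplace}, divide by $\Delta^*(\beta)$, and apply \eqref{char}, \eqref{K} and \eqref{cont}.
\end{proof}

\section{The auxiliary functions}

This section is independent of the previous two. It expresses the $c^\la_i(q)$ in terms of $n$ and the $p_d(\la)$.

\subsection{Lassalle's integers}

For $d,k\ge1$ and $0\le j\le d$, the integers of~\cite{La2} are
\[\nbi djk=\frac dk\sum_{m\ge0}\binom jm\binom{d-j}m\binom{d-m-1}{k-m-1}.\]
We collect them in the polynomial $G_d=\sum_{j,k}\nbi djk X^{d-j}Y^jZ^k$, and we put
\[g(X,Y)=\frac1{(1-X)(1-Y)}-1.\]

\begin{lem}\label{log}
We have
\[\sum_{k\ge1}\frac{Z^k}k\,g(X,Y)^k=\sum_{d\ge1}\frac{G_d}d.\]
\end{lem}
\begin{remark}
This generating function is due to Jouhet, Lass and Zeng~\cite[Section 2]{JLZ}, who identify its coefficients by hypergeometric transformations. The expansion in powers of $g$ used for Theorem~\ref{aux} also appears there.
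\end{remark}
\begin{proof}
Put $W=1+Z$ and $E=X+Y-XY$. Then $g=E/(1-E)$ and $1-WE=(1-WX)(1-WY)-ZWXY$. Therefore
\[1+W\sum_{k\ge1}Z^{k-1}g^k=\frac1{1-WE}
=\sum_{m\ge0}\frac{(ZWXY)^m}{(1-WX)^{m+1}(1-WY)^{m+1}}.\]
For $d\ge1$ the coefficient of $X^{d-j}Y^j$ on the right is $\sum_m\binom jm\binom{d-j}mZ^mW^{d-m}$. We divide by $W$ and extract $Z^{k-1}$. This shows that the coefficient of $X^{d-j}Y^j$ in $g^k$ is $\frac kd\nbi djk$.
\end{proof}

\subsection{Expansion in power sums}

For a partition $\nu$ having $m_i$ parts equal to $i$, let $z_\nu=\prod_i i^{m_i}m_i!$, and let $\npbi\nu jk$ be the coefficient of $X^{|\nu|-j}Y^jZ^k$ in $\prod_iG_{\nu_i}$. For $0\le j\le d$ and $k\ge0$, the functions of~\cite[Section 4.3]{La} are
\[F_{djk}(\la)=\sum_{|\nu|=d}\npbi\nu jk\,\frac{p_\nu(\la)}{z_\nu}.\]
They vanish for $k>d$, and the empty partition gives $F_{000}=1$. In Lemma~\ref{log} we replace $(X,Y)$ by $(\gamma X,\gamma Y)$, sum over $\gamma\in A_\la$ and exponentiate. This yields
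\begin{equation}\label{F}
\prod_{\gamma\in A_\la}\frac1{1-Z\,g(\gamma X,\gamma Y)}
=\exp\Big(\sum_{d\ge1}\frac{p_d(\la)}d\,G_d\Big)
=\sum_{d,j,k}F_{djk}(\la)\,X^{d-j}Y^jZ^k.
\end{equation}
We can now recover~\cite[Corollary 5.2]{La3}, in the form used in~\cite{La}. As usual $\binom{-1}0=1$.

\begin{theorem}\label{aux}
For any $N\ge0$ we have
\begin{multline*}
c^\la_N(q)=\sum_{\substack{i,j,m\ge0\\2m+i+j\le N}}(-q)^{m-1}(q+1)^i\binom{m+i+j-1}i\\
\times\sum_{k=0}^{\min(m,N-2m-i)}\binom{n+m-1}{m-k}F_{N-2m-i,j,k}(\la).
\end{multline*}
\end{theorem}
\begin{proof}
Take $X=1/y$, $Y=1/(y-q-1)$ and $T=-qXY$. In \eqref{defc} the factor attached to $\gamma$ is the inverse of
\[1+\frac q{(y-\gamma)(y-\gamma-q-1)}=1-T-T\,g(\gamma X,\gamma Y).\]
By \eqref{F} with $Z=T/(1-T)$, the product \eqref{defc} is therefore
\[\sum_{d,j,k}F_{djk}(\la)\,\frac{X^{d-j}Y^j\,T^k}{(1-T)^{n+k}}
=\sum_{d,j}\,\sum_{m\ge k\ge0}\binom{n+m-1}{m-k}F_{djk}(\la)\,(-q)^mX^{m+d-j}Y^{m+j}.\]
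Finally $X^{m+d-j}Y^{m+j}=\sum_{i\ge0}\binom{m+i+j-1}i(q+1)^i\,y^{-2m-d-i}$, and we collect the terms with $2m+d+i=N$.
\end{proof}

\section{The character formula}

For each pair $1\le i<j\le r$ choose $\varepsilon_{ij}\in\{0,2\}$ and two integers $a_{ij},b_{ij}\ge0$, subject to $a_{ij}=b_{ij}=0$ whenever $\varepsilon_{ij}=0$. Put $\theta_{ij}=1$ for $\varepsilon_{ij}=0$, and $\theta_{ij}=\rho_i\rho_j$ for $\varepsilon_{ij}=2$. The following statement is Lassalle's main result~\cite[Theorem 6]{La}.

\begin{theorem}\label{main}
With the $c^\la_i$ given by Theorem~\ref{aux}, we have
\[(n)_{|\rho|}\,\hat\chi^\la_\mu=\sum_{\varepsilon\in\{0,2\}^{r(r-1)/2}}\
\sum_{i_1,\ldots,i_r\ge0}A^{(\varepsilon)}_{i_1,\ldots,i_r}(\rho)\prod_{k=1}^rc^\la_{i_k}(\rho_k),\]
where
\begin{multline*}
A^{(\varepsilon)}_{i_1,\ldots,i_r}(\rho)=\sum_{(a_{ij}),(b_{ij})}
\Bigg(\prod_{1\le i<j\le r}\theta_{ij}\binom{a_{ij}+1}{b_{ij}+1}
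\frac{\rho_i(-\rho_i)^{b_{ij}}+\rho_j^{\,b_{ij}+1}}{\rho_i+\rho_j}\Bigg)\\
\times\prod_{k=1}^rs\Big(\rho_k+1,\ i_k+\sum_{h<k}(a_{hk}+\varepsilon_{hk})-\sum_{h>k}(a_{kh}-b_{kh})\Big).
\end{multline*}
\end{theorem}
\begin{remark}
Only finitely many terms are nonzero. Such a term has $b_{ij}\le a_{ij}$ and $i_k+\sum_{h<k}a_{hk}\le\rho_k+1+\sum_{h>k}a_{kh}$. Taking $k=r,r-1,\ldots,1$ in turn bounds all the indices.
\end{remark}
\begin{proof}
We expand Theorem~\ref{residue}. Multiplying two geometric series gives
\[K_{ij}=1+\rho_i\rho_j\sum_{b\ge0}\frac{\rho_i(-\rho_i)^b+\rho_j^{\,b+1}}{\rho_i+\rho_j}\,(y_j-y_i)^{-b-2}.\]
By the binomial series this is
\[K_{ij}=\sum_{\varepsilon_{ij},a_{ij},b_{ij}}\theta_{ij}\binom{a_{ij}+1}{b_{ij}+1}
\frac{\rho_i(-\rho_i)^{b_{ij}}+\rho_j^{\,b_{ij}+1}}{\rho_i+\rho_j}\
y_i^{\,a_{ij}-b_{ij}}\,y_j^{-a_{ij}-\varepsilon_{ij}},\]
where $\varepsilon_{ij}=0$ accounts for the term $1$. Choose one term in each $K_{ij}$, and one term $c^\la_{i_k}(\rho_k)\,y_k^{-i_k}$ for each $k$. In their product the exponent of $y_k$ is $-e_k$, with
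\[e_k=i_k+\sum_{h<k}(a_{hk}+\varepsilon_{hk})-\sum_{h>k}(a_{kh}-b_{kh}).\]
Since $y\,(y-1)_q=(y)_{q+1}$, the coefficient of $y_k^{-1}$ in $y_k^{-e_k}(y_k-1)_{\rho_k}$ is $s(\rho_k+1,e_k)$. This gives the stated sum.
\end{proof}

For a single cycle there is no pair $i<j$, and we find
\[(n)_q\,\hat\chi^\la_{q,1^{n-q}}=\sum_is(q+1,i)\,c^\la_i(q).\]
For $\rho=(2,2)$ we need $c^\la_0(2)=-1/2$, $c^\la_1(2)=0$ and
\[c^\la_2(2)=n,\qquad c^\la_3(2)=2p_1(\la)+3n,\qquad c^\la_4(2)=3p_2(\la)+9p_1(\la)-n^2+8n.\]
The theorem then gives
\begin{align*}
(n)_4\,\hat\chi^\la_{2,2,1^{n-4}}
&=\big(c^\la_3(2)-3c^\la_2(2)\big)^2-4c^\la_4(2)+18c^\la_3(2)-26c^\la_2(2)\\
&=4p_1(\la)^2-12p_2(\la)+4n(n-1).
\end{align*}

\section{Final remark}

Like the proofs in~\cite{Ho,La,RS}, the proof of Theorem~\ref{laplace} removes one cycle at a time. The saving comes from doing this before the determinant is evaluated. At that stage the points $x_i$ and $v_k$ label rows of the same kind, so moving $x_i$ to $x_i-\rho_1$ is an exchange of rows. We never divide by $\Delta^*(x)$ during the induction, so coordinates which become equal or negative need no separate argument.

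The tools are old. Determinants mixing Vandermonde and Cauchy columns are well known, see for instance~\cite{BF}. The idea of attaching a row and a column to each cycle is borrowed from the fermionic formalism, in which a power sum removes a particle and inserts it elsewhere~\cite{Ok}. We have not found the determinant $D_\rho$ used in an earlier proof of Theorem~\ref{residue} or Theorem~\ref{main}.

\end{document}
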